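\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bref}[1]{\textbf{\ref{#1}}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\idem}{\boldsymbol{e}}
\newcommand{\SF}{\mathcal{S\hspace{-1.2pt}F}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\rep}{\mathbf{Rep}\,}
\newcommand{\svect}{\mathbf{Svect}}
\newcommand{\Ui}{\overline{U}_{\rmi}s\ell(2)}

\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
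\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic fermions and $\Ui$]{Symplectic fermions and $\Ui$:\\
a short proof of the braided equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gainutdinov and Runkel equipped the restricted quantum group $\Ui$ with an
explicit coassociator $\Phi$ and R-matrix $R$. Using computer algebra, they
showed that $\rep(\Ui,\Phi,R)$ is braided monoidally equivalent to the
category $\SF$ of symplectic fermions. We prove this theorem by a short direct
calculation, without a computer and without auxiliary quasi-Hopf algebras.

In terms of Jordan--Wigner fermions, $\Phi$ is built from exponentials of
quadratic expressions. The monoidal structure of the equivalence can be chosen
to consist of three such exponentials and one distinguished vector. Most of the
coherence conditions then reduce to the Weyl relation for fermionic
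displacement operators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textit{restricted quantum group} $\Q=\Ui$ is a Hopf algebra of dimension
$16$ with generators $\E$, $\F$, $\K$. We replace the first two by
$\ff^+=-\rmi\F$ and $\ff^-=\E\K^{-1}$, and we use the central idempotents
$\idem_0=\frac12(\one+\K^2)$ and $\idem_1=\frac12(\one-\K^2)$. The relations,
the coproduct and the counit are then
\begin{gather}
\K\ff^\pm=-\ff^\pm\K\ ,\qquad (\ff^\pm)^2=0\ ,\qquad
\{\ff^+,\ff^-\}=\idem_1\ ,\qquad \K^4=\one\ ,\label{eq:Q}\\
\Delta(\K)=\K\ot\K\ ,\quad
\Delta(\ff^\pm)=\ff^\pm\ot\one+\K^{-1}\ot\ff^\pm\ ,\quad
\epsilon(\K)=1\ ,\quad \epsilon(\ff^\pm)=0\ .\nonumber
\end{gather}

This algebra is closely tied to the conformal field theory of one pair of
symplectic fermions \cite{FGST}. The conformal blocks of that theory give rise
to a braided monoidal category $\SF$ \cite{Ru,DR}, which comes in four versions
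labelled by a number $\beta\in\oC$ with $\beta^4=-1$. Gainutdinov and Runkel
\cite{GR} showed that the Hopf algebra $\Q$ has no R-matrix, and that one
nevertheless recovers $\SF$ from it after changing the associator.

To write down their data, put
\[
\nn=\ff^-\ff^+\ ,\qquad \omega=(\idem_0-\rmi\idem_1)\K\ ,
\]
and let $\K_j$, $\nn_j$, $\omega_j$ denote these elements placed in the $j$th
tensor factor. The coassociator is
$\Phi=\sum\Phi^{s_1s_2s_3}\,\idem_{s_1}\ot\idem_{s_2}\ot\idem_{s_3}$. Five of
its eight components are equal to $\one$, and the others are
\begin{align}
\Phi^{010}={}&\bigl(\one+(1+\rmi)\,\ff^+\K\ot\K\ot\ff^-\bigr)
 \bigl(\one+(1-\rmi)\,\ff^-\K\ot\K\ot\ff^+\bigr)\ ,\nonumber\\
\Phi^{101}={}&\bigl(\one+(1+\rmi)\,\one\ot\ff^+\K\ot\ff^-
 +(1-\rmi)\,\ff^-\K\ot\ff^+\ot\one\bigr)\label{eq:Phi}\\
&\times\bigl(\one+(1+\rmi)\,\ff^+\K\ot\ff^-\ot\one
 +(1-\rmi)\,\one\ot\ff^-\K\ot\ff^+\bigr)\,\K_2\ ,\nonumber\\
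\Phi^{111}={}&-\rmi\beta^2\bigl(\one+(\rmi-1)p_+\bigr)
 \bigl(\one+(\rmi-1)p_-\bigr)(\one-2\nn_2)\,\K_2\ ,\nonumber
\end{align}
where
\[
p_\pm=\nn_2\pm\bigl(\one\ot\ff^\pm\K\ot\ff^\mp+\ff^\pm\K\ot\K\ot\ff^\mp
 -\ff^\pm\K\ot\ff^\mp\ot\one\bigr)\ .
\]
The R-matrix is
$R=\frac12(\one+\omega_1+\omega_2-\omega_1\omega_2)
\sum r^{s_1s_2}\,\idem_{s_1}\ot\idem_{s_2}$, with
\begin{align}
r^{00}&=\one-2\,\ff^-\K\ot\ff^+\ ,\nonumber\\
r^{01}&=\one-(1+\rmi)(\ff^-\K\ot\ff^++\ff^+\K\ot\ff^-)
 +(1-\rmi)\nn_1+2\rmi\,\nn_1\nn_2\ ,\label{eq:R}\\
r^{10}&=\bigl(\one+(1+\rmi)(\ff^-\K\ot\ff^++\ff^+\K\ot\ff^-)
 +(1+\rmi)\nn_2-2\rmi\,\nn_1\nn_2\bigr)\K_2\ ,\nonumber\\
r^{11}&=-\rmi\beta\bigl(\one-2\rmi\,\ff^-\K\ot\ff^+
 +(\rmi-1)\nn_2-(1+\rmi)\nn_1+2\,\nn_1\nn_2\bigr)\K_1\ .\nonumber
\end{align}
These are the expressions in \cite[Sec.\,7]{GR}. The introduction of \cite{GR}
gives the same elements in a PBW basis, and we compare the two forms in
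Appendix~\bref{app:PBW}.

Let $\rep(\Q,\Phi,R)$ be the category of finite-dimensional $\Q$-modules with
the tensor product given by $\Delta$. Its associator
$U\ot(V\ot W)\to(U\ot V)\ot W$ is the action of $\Phi$, its braiding is the
action of $R$ followed by the flip, and its unit isomorphisms are those of
vector spaces. We give a new proof of the main result of \cite{GR}, which is
Theorem~1.4 there.

\begin{Thm}\label{thm:main}
Let $\beta^4=-1$. Then $(\Q,\Phi,R)$ is a quasi-triangular quasi-bialgebra, and
$\rep(\Q,\Phi,R)$ is equivalent to $\SF$ as a $\oC$-linear braided monoidal
category.
\end{Thm}

The original proof passes through a quasi-Hopf algebra in super-vector spaces
and solves the coherence equations by computer algebra. Farsad, Gainutdinov and
Runkel \cite{FGR} later proved a more general theorem, which covers any number
of pairs of fermions and includes the ribbon structure. Their argument uses two
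intermediate quasi-Hopf algebras and takes up most of a long paper. It also
produces a twist-equivalent version of $\Q$ whose coassociator involves only
$\K$. That version was extended to all even roots of unity in \cite{CGR}, and
its representation category was identified with that of the triplet vertex
algebra in \cite{CLR,GN}. A classification result for categories of this type
is given in \cite{GS}. To apply any of these last results to \eqref{eq:Phi} and
\eqref{eq:R}, one first has to verify the axioms for $\Phi$ and $R$ or to
exhibit a twist.

\medskip

The proof below has three steps. First, we rewrite $\Phi$ in terms of
Jordan--Wigner fermions $\psi^\pm_j$, and each component becomes a single
exponential, up to a simple factor.

Second, we write down a functor $\fP:\SF\to\rep\Q$ and isomorphisms
\[
J_{X,Y}:\fP(X*Y)\longrightarrow\fP(X)\ot\fP(Y)\ .
\]
On modules with $\K^2=1$ the $\ff^\pm$ behave as Gra{\ss}mann numbers. Tensoring
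with such a module just shifts the fermions of the other factor, and $J$ is the
displacement operator which performs this shift. If $\K^2=-1$ on both factors,
then $J$ is determined by one vector. We make all these choices symmetrically
in $\ff^+$ and $\ff^-$, which keeps the calculation short.

Third, we compare associators and braidings. Seven of the eight associator
conditions follow from the Weyl relation for displacement operators. The eighth
is a comparison of four vectors. The braidings are handled in the same way. The
pentagon and hexagon identities for $\Phi$ and $R$ come out as consequences.

\medskip

The only result we import is that $\SF$ is a braided monoidal category
\cite{Ru,DR}, which the statement of the theorem presupposes. The underlying
linear functor $\fP$, and the strategy of transporting the structure of $\SF$
along it, are those of \cite{GR}. Our $J$ is different, although one of its
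components is a symmetrised form of the element $\delta_0$ used there.
Exponential twists of exterior algebras appear in \cite{AEG}. The
Jordan--Wigner description of tensor products of $\Ui$-modules is familiar from
spin chains, see e.g.\ \cite{GRS}. For fermionic displacement operators and
their composition law we refer to \cite{CG}. The antipode and the ribbon element
of \cite{GR} do not enter Theorem~\bref{thm:main}, and we do not discuss them.

\medskip

Section~\bref{sec:Q} sets up the fermionic calculus and Section~\bref{sec:SF}
recalls $\SF$. The pair $(\fP,J)$ is constructed in Section~\bref{sec:P}, and
Theorem~\bref{thm:main} is proved in Section~\bref{sec:proof}.

\medskip

\noindent\textbf{Notations}: All vector spaces are complex and
finite-dimensional. We write $\svect$ for the category of super-vector spaces
and even maps, $\tau$ for its symmetric braiding and $\omega$ for the parity
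involution. The letters $x,y,z,h$ denote homogeneous vectors, and $|x|$ is the
parity of $x$.

\section{Fermions in the restricted quantum group}\label{sec:Q}

\subsection{Sectors}
A $\Q$-module lies in \textit{sector} $s\in\{0,1\}$ if $\K^2$ acts on it as
$(-1)^s$. Every module is a direct sum of one module from each sector, and
sectors add modulo $2$ under the tensor product. We always compute in a fixed
sector $s_1\cdots s_k$ of $\Q^{\ot k}$ and omit the idempotents.

In sector $s$ we have $\K=\rmi^s\omega$ and $\omega^2=1$. Thus $\omega$ turns
every $\Q$-module into a super-vector space on which the $\ff^\pm$ are odd. The
flip composed with $\frac12(\one+\omega_1+\omega_2-\omega_1\omega_2)$ is
$\tau$, and so the braiding defined by $R$ is
\begin{equation}\label{eq:sigma}
\sigma=\tau\circ r^{s_1s_2}\ .
\end{equation}

\subsection{Jordan--Wigner fermions}
In $\Q^{\ot k}$ we define
\[
\psi^\pm_j=\K^{-1}\ot\cdots\ot\K^{-1}\ot\ff^\pm\ot\one\ot\cdots\ot\one\ ,
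\qquad
\chi^\pm_j=\rmi^{\,s_1+\dots+s_{j-1}}\,\psi^\pm_j\ ,
\]
with $\ff^\pm$ in position $j$. The iterated coproduct of $\ff^\pm$ is
$\psi^\pm_1+\dots+\psi^\pm_k$. The operator $\chi^\pm_j$ is $\ff^\pm$ acting on
the $j$th factor with the sign rule of $\svect$.

By a \textit{fermion} we mean a linear combination $\xi=\sum_j\xi_j\psi_j$,
regarded as the pair of operators $\xi^\pm=\sum_j\xi_j\psi^\pm_j$. From
\eqref{eq:Q} we get
\begin{equation}\label{eq:CAR}
\{\xi^\pm,\eta^\pm\}=0\ ,\qquad
\{\xi^+,\eta^-\}=(\xi|\eta):=\sum_j(-1)^{s_1+\dots+s_{j-1}}\,s_j\,\xi_j\eta_j\ .
\end{equation}
We call $\theta$ a \textit{Gra{\ss}mann variable} if it involves only those
$\psi_j$ for which $s_j=0$. In this case the $\theta^\pm$ anticommute with all
fermions. We need two quadratic expressions,
\[
\xi\wedge\eta=\xi^-\eta^++\xi^+\eta^-\ ,\qquad
C(\xi,\eta)=\xi^-\eta^+-\xi^+\eta^-\ .
\]
If $(\xi|\eta)=0$, then $\xi\wedge\eta=-\eta\wedge\xi$ and
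$C(\xi,\eta)=C(\eta,\xi)$. We abbreviate $t_{jk}=\psi_j\wedge\psi_k$.

\begin{Lemma}\label{lem:Weyl}
Let $\theta,\theta'$ be Gra{\ss}mann variables and let $\xi,\eta$ be fermions.
Then
\begin{gather}
e^{\theta\wedge\xi}\,\eta^\pm\,e^{-\theta\wedge\xi}
 =\eta^\pm+(\xi|\eta)\,\theta^\pm\ ,\label{eq:shift}\\
[\theta\wedge\xi,\,\theta'\wedge\eta]=-(\xi|\eta)\,\theta\wedge\theta'\ ,
\qquad
[\theta\wedge\xi,\,C(\theta',\eta)]=(\xi|\eta)\,C(\theta',\theta)\ .
\label{eq:Weyl}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{eq:CAR}, $[\theta\wedge\xi,\eta^\pm]=(\xi|\eta)\,\theta^\pm$, and
$\theta\wedge\xi$ commutes with all Gra{\ss}mann variables. The three formulas
follow.
\end{proof}

The quadratic expressions in Lemma~\bref{lem:Weyl} are nilpotent, and the
right-hand sides of \eqref{eq:Weyl} commute with all fermions. Their
exponentials therefore multiply according to the \textit{Weyl relation}
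$e^Ae^{A'}=e^{A+A'+\frac12[A,A']}$. Since $\theta\wedge\theta=0$, the operators
$\theta\wedge\xi$ with a fixed $\theta$ commute with each other.

\begin{Lemma}\label{lem:Phi}
The non-trivial components of $\Phi$ can be written as follows.
\begin{enumerate}
\item $\Phi^{010}=\exp\bigl(-t_{13}+\rmi\,C(\psi_1,\psi_3)\bigr)$.
\item $\Phi^{101}=\exp\bigl(\psi_2\wedge(\psi_1-\psi_3)
 +\rmi\,C(\psi_2,\psi_1+\psi_3)\bigr)\,\K_2$.
\item $\Phi^{111}=-\rmi\beta^2\,\rmi^{N}(\one-2\nn_2)\K_2$, where
\[
u=\psi_1+\psi_2\ ,\qquad v=\psi_2+\psi_3\ ,\qquad N=-v^-u^+-u^-v^+\ .
\]
The operator $N$ is diagonalisable with integer eigenvalues, it commutes with
the action of $\Q$, and $[N,u^\pm]=\mp u^\pm$, $[N,v^\pm]=\mp v^\pm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $a,b\in\{+,-\}$ we substitute into \eqref{eq:Phi} the identities
\begin{gather*}
\ff^a\K\ot\ff^b\ot\one=(-1)^{s_1}\psi_1^a\psi_2^b\ ,\qquad
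\ff^a\K\ot\K\ot\ff^b=(-1)^{s_1+s_2}\psi_1^a\psi_3^b\ ,\\
\one\ot\ff^a\K\ot\ff^b=(-1)^{s_1+s_2}\psi_2^a\psi_3^b\ .
\end{gather*}
In the first two cases the product of the brackets becomes $(\one+A)(\one+A')$,
where
\begin{align*}
&\mathbf{010}:& A&=-(1+\rmi)\psi_1^+\psi_3^-\ ,&
 A'&=-(1-\rmi)\psi_1^-\psi_3^+\ ,\\
&\mathbf{101}:& A&=\psi_2^+\bigl((1-\rmi)\psi_1^--(1+\rmi)\psi_3^-\bigr)\ ,&
 A'&=\psi_2^-\bigl((1+\rmi)\psi_1^+-(1-\rmi)\psi_3^+\bigr)\ .
\end{align*}
By \eqref{eq:CAR}, $A$ and $A'$ commute and square to zero. Hence the product
is $e^{A+A'}$, which gives (1) and (2).

In sector $\mathbf{111}$ we have $\nn_2=-\psi_2^-\psi_2^+$, and so
$p_+=-v^-u^+$ and $p_-=-u^-v^+$. Furthermore,
\begin{equation}\label{eq:uv}
(u|u)=(v|v)=0\ ,\qquad (u|v)=-1\ .
\end{equation}
It follows that the $p_\pm$ are commuting idempotents, so that
$(\one+(\rmi-1)p_+)(\one+(\rmi-1)p_-)=\rmi^{\,p_++p_-}=\rmi^N$. The commutators
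of $N$ with $u^\pm$ and $v^\pm$ also follow from \eqref{eq:uv}. Finally, $N$
commutes with $\K\ot\K\ot\K$ because it is quadratic, and with
$\psi_1^\pm+\psi_2^\pm+\psi_3^\pm$ because $u$ and $v$ are orthogonal to
$\psi_1+\psi_2+\psi_3$.
\end{proof}

\section{The braided tensor category $\SF$}\label{sec:SF}

We follow the normalisation of \cite[Sec.\,3]{GR}, writing $a^+,a^-$ for the
generators called $a_1,a_2$ there.

\subsection{Tensor product}
Let $\G$ be the Gra{\ss}mann algebra on two odd generators $a^\pm$. It is a Hopf
algebra in $\svect$ with $a^\pm$ primitive. Then $\SF=\SF_0\oplus\SF_1$, where
$\SF_0$ is the category of $\G$-modules in $\svect$ and $\SF_1=\svect$. For
$X\in\SF_{s_1}$ and $Y\in\SF_{s_2}$, the product $X*Y$ is
\[
\begin{array}{cll}
\mathbf{00}: & X\ot Y\in\SF_0\ , & \text{with $\G$ acting by the coproduct},\\
\mathbf{01},\ \mathbf{10}: & X\ot Y\in\SF_1\ , & \text{with the $\G$-action forgotten},\\
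\mathbf{11}: & \G\ot X\ot Y\in\SF_0\ , & \text{with $\G$ acting on the first factor}.
\end{array}
\]
The unit is $\oC^{1|0}\in\SF_0$, with the unit isomorphisms of $\svect$. We
write $a^\pm_X$ for $a^\pm$ acting on the factor $X$ of a tensor product, with
the sign rule of $\svect$, and we use the notation $C(\cdot,\cdot)$ for these
pairs of operators as well.

\subsection{Associator}
The maps $\alpha:X*(Y*Z)\to(X*Y)*Z$ are
\[
\begin{array}{cl}
\mathbf{000},\ \mathbf{001},\ \mathbf{100}: & \id\ ,\\[2pt]
\mathbf{010}: & \exp C(a_X,a_Z)\quad\text{on }X\ot Y\ot Z\ ,\\[2pt]
\mathbf{101}: & \exp C(a_\G,a_Y)\quad\text{on }\G\ot X\ot Y\ot Z\ ,\\[2pt]
\mathbf{011}: & \text{the $\G$-linear map with }
 x\ot1\ot y\ot z\mapsto 1\ot x\ot y\ot z\ ,\\[2pt]
\mathbf{110}: & \text{the $\G$-linear map with }
 1\ot x\ot y\ot z\mapsto 1\ot x\ot y\ot z\ ,\\[2pt]
\mathbf{111}: & x\ot h\ot y\ot z\mapsto(-1)^{|x||h|}\,\phi(h)\ot x\ot y\ot z\ ,
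\end{array}
\]
where
\[
\phi(1)=\beta^2a^+a^-\ ,\qquad \phi(a^\pm)=\beta^2a^\pm\ ,\qquad
\phi(a^+a^-)=-\beta^2\ .
\]
In sectors $\mathbf{011}$ and $\mathbf{110}$ we have evaluated the formulas of
\cite{GR} at $1\in\G$. This determines the maps, since the displayed vectors
generate the source as a $\G$-module.

\subsection{Braiding}
With $\kappa=1+a^-a^+$, the maps $c:X*Y\to Y*X$ are
\[
\begin{array}{cl}
\mathbf{00}: & \tau\circ\exp\bigl(-C(a_X,a_Y)\bigr)\ ,\\[2pt]
\mathbf{01}: & \tau\circ(\kappa\ot\id)\ ,\\[2pt]
\mathbf{10}: & \tau\circ(\id\ot\kappa\,\omega)\ ,\\[2pt]
\mathbf{11}: & h\ot x\ot y\mapsto
 \beta\,(-1)^{|x||y|+|y|}\,(1+a^+a^-)h\ot y\ot x\ .
\end{array}
\]

For $\beta^4=-1$ these data make $\SF$ a braided monoidal category, by
\cite[Sec.\,5.2]{DR} and \cite[Thms.\,6.2\,\&\,6.4]{Ru}. This is the only place
where the condition on $\beta$ is used.

\section{An equivalence from $\SF$ to $\rep\Q$}\label{sec:P}

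\subsection{The functor $\fP$}
Let $\B$ be the super-vector space with an even basis vector $\bb$ and an odd
basis vector $\cc$. Put $\ff^+\bb=\cc$, $\ff^-\cc=\bb$ and
$\ff^-\bb=\ff^+\cc=0$. We define
\[
\begin{array}{llll}
\fP(X)=X\ , & \ff^\pm=a^\pm\ , & \K=\omega & \text{for }X\in\SF_0\ ,\\[2pt]
\fP(X)=\B\ot X\ , & \ff^\pm\text{ acting on }\B\ , & \K=\rmi\omega
 & \text{for }X\in\SF_1\ ,
\end{array}
\]
with the evident action on morphisms. We write $\bb x$ and $\cc x$ for
$\bb\ot x$ and $\cc\ot x$.

\begin{Prop}\label{prop:P}
The functor $\fP$ is an equivalence of $\oC$-linear categories.
\end{Prop}

\begin{proof}
By \eqref{eq:Q}, a module in sector $0$ is the same thing as an object of
$\SF_0$. On a module $M$ in sector $1$, the element $\nn$ is an even idempotent
with image $\ker\ff^-$, and $\ff^+$ maps $\nn M$ bijectively onto
$(\one-\nn)M$, with inverse $\ff^-$. Hence $\bb m\mapsto m$,
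$\cc m\mapsto\ff^+m$ is a natural isomorphism $\fP(\nn M)\to M$. Since also
$\nn\fP(X)=\bb\ot X$, the functor $M\mapsto\nn M$ is inverse to $\fP$ in
sector~$1$.
\end{proof}

\subsection{The isomorphisms $J$}
Suppose first that the sector $s_1s_2$ of $(X,Y)$ is not $\mathbf{11}$. Let
$\iota:\fP(X*Y)\to\fP(X)\ot\fP(Y)$ be the canonical map in $\svect$. It is
$\tau_{\B,X}\ot\id$ in sector $\mathbf{01}$ and the identity otherwise. We set
\begin{equation}\label{eq:J}
J_{X,Y}=\exp(\lambda_{s_1s_2}\,t_{12})\circ\iota\ ,\qquad
\lambda_{00}=\tfrac12\ ,\quad\lambda_{01}=1\ ,\quad\lambda_{10}=-1\ .
\end{equation}
In sector $\mathbf{11}$ the module $\fP(X)\ot\fP(Y)$ lies in sector $0$, so
$\G$ acts on it by $a^\pm\mapsto\Delta(\ff^\pm)$. We set
\begin{equation}\label{eq:J11}
J_{X,Y}(h\ot x\ot y)=h.\Omega(x,y)\ ,\qquad
\Omega(x,y)=(-1)^{|x|}\,\cc x\ot\bb y+\rmi\,\bb x\ot\cc y\ .
\end{equation}
The vector $o=\bb x\ot\bb y$ is annihilated by both $\psi_j^-$, and the fermion
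$\psi_1-\psi_2$ is orthogonal to itself. This gives the second of the two
identities
\begin{equation}\label{eq:Omega}
\Omega(x,y)=(-1)^{|x|}(\psi_1^+-\psi_2^+)\,o\ ,\qquad
(\psi_1^\pm-\psi_2^\pm)\,\Omega(x,y)=0\ .
\end{equation}

\begin{Lemma}\label{lem:J}
The $J_{X,Y}$ are natural isomorphisms of $\Q$-modules. If $X$ or $Y$ is the
tensor unit, then $J_{X,Y}$ is the canonical identification.
\end{Lemma}

\begin{proof}
Naturality is clear. So is the last claim, because $t_{12}$ acts as zero if one
factor is the trivial module.

The maps \eqref{eq:J} are invertible and commute with $\K$. In sectors
$\mathbf{00}$, $\mathbf{01}$ and $\mathbf{10}$, the map $\iota$ intertwines
$\ff^\pm$ with $\psi_1^\pm+\psi_2^\pm$, with $\psi_2^\pm$ and with
$\psi_1^\pm$, respectively. By \eqref{eq:shift}, conjugation by the exponential
turns each of these into $\psi_1^\pm+\psi_2^\pm=\Delta(\ff^\pm)$.

The map \eqref{eq:J11} commutes with $\ff^\pm$ by definition, and with $\K$
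because $\K\ot\K$ acts on $\Omega(x,y)$ as $(-1)^{|x|+|y|}$. Since
$\Delta(\ff^\pm)=\chi_1^\pm-\rmi\chi_2^\pm$, we find
\begin{equation}\label{eq:four}
\begin{array}{c|cccc}
h & 1 & a^+ & a^- & a^+a^-\\ \hline
\rule{0pt}{2.6ex}(-1)^{|x|}\,h.\Omega(x,y)
 & (\chi_1^++\rmi\chi_2^+)o & 2\rmi\,\chi_1^+\chi_2^+o & 2o
 & 2(\chi_1^+-\rmi\chi_2^+)o
\end{array}
\end{equation}
These four vectors form a basis of $\B\ot x\ot\B\ot y$, so $J_{X,Y}$ is
bijective.
\end{proof}

\section{Transport of associator and braiding from $\SF$ to $\rep\Q$}
\label{sec:proof}

\subsection{Transporting the associator}
For $X,Y,Z\in\SF$, consider the two module maps into
$\fP(X)\ot\fP(Y)\ot\fP(Z)$ given by
\[
J_L=(\id\ot J_{Y,Z})\,J_{X,Y*Z}\ ,\qquad
J_R=(J_{X,Y}\ot\id)\,J_{X*Y,Z}\ .
\]
In $\Q^{\ot3}$ we have $(\id\ot\Delta)(t_{12})=t_{12}+t_{13}$,
$(\Delta\ot\id)(t_{12})=t_{13}+t_{23}$ and $\one\ot t_{12}=(-1)^{s_1}t_{23}$.
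As the maps $J$ are $\Q$-linear, this gives the rules
\begin{equation}\label{eq:rules}
\begin{aligned}
J_L&=e^{\lambda_{s_1,s_2+s_3}(t_{12}+t_{13})}\,(\id\ot J_{Y,Z})\,\iota\ ,
&\quad \id\ot J_{Y,Z}&=e^{(-1)^{s_1}\lambda_{s_2s_3}t_{23}}\,(\id\ot\iota)\ ,\\
J_R&=e^{\lambda_{s_1+s_2,s_3}(t_{13}+t_{23})}\,(J_{X,Y}\ot\id)\,\iota\ ,
&\quad J_{X,Y}\ot\id&=e^{\lambda_{s_1s_2}t_{12}}\,(\iota\ot\id)\ .
\end{aligned}
\end{equation}
The indices of $\lambda$ are read modulo $2$, and each rule holds whenever its
$\lambda$ is defined.

\begin{Prop}\label{prop:assoc}
For all $X,Y,Z\in\SF$ we have $\Phi\,J_L=J_R\,\fP(\alpha_{X,Y,Z})$.
\end{Prop}

\begin{proof}
\textit{Sectors $\mathbf{000}$, $\mathbf{001}$, $\mathbf{100}$,
$\mathbf{010}$.}
By \eqref{eq:rules}, both $J_L$ and $J_R$ are the canonical map in $\svect$
followed by two exponentials:
\[
\begin{array}{c|l|l}
 & \quad J_L & \quad J_R\\ \hline
\rule{0pt}{3ex}\mathbf{000} & e^{(t_{12}+t_{13})/2}\,e^{t_{23}/2}
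 & e^{(t_{13}+t_{23})/2}\,e^{t_{12}/2}\\[2pt]
\mathbf{001} & e^{t_{12}+t_{13}}\,e^{t_{23}}
 & e^{t_{13}+t_{23}}\,e^{t_{12}/2}\\[2pt]
\mathbf{100} & e^{-t_{12}-t_{13}}\,e^{-t_{23}/2}
 & e^{-t_{13}-t_{23}}\,e^{-t_{12}}\\[2pt]
\mathbf{010} & e^{t_{12}+t_{13}}\,e^{-t_{23}}
 & e^{-t_{13}-t_{23}}\,e^{t_{12}}
\end{array}
\]
In the first row all the $t_{jk}$ commute. In the other rows, \eqref{eq:Weyl}
shows that the only non-zero commutator is $[t_{13},t_{23}]=-t_{12}$,
$[t_{13},t_{12}]=t_{23}$ and $[t_{12},t_{23}]=t_{13}$, respectively. The Weyl
relation now gives $J_L=J_R$ in the first three rows, as required.

In the last row it gives $J_R=e^{-t_{13}}J_L$. The canonical map carries
$\fP(\alpha)$ to $\exp C(\chi_1,\chi_3)=e^{\rmi C(\psi_1,\psi_3)}$, which
commutes with all fermions. Hence
$J_R\,\fP(\alpha)=e^{-t_{13}+\rmi C(\psi_1,\psi_3)}J_L=\Phi\,J_L$ by
Lemma~\bref{lem:Phi}.

\smallskip
\textit{Sectors $\mathbf{011}$ and $\mathbf{110}$.}
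Here $\Phi=\one$. Both sides are module maps, so it suffices to compare them on
the generators used to define $\alpha$. From \eqref{eq:J11} we read off that
$(\iota\ot\id)\,\Omega(x\ot y,z)=x\ot\Omega(y,z)$ in the first sector and
$\Omega(x,y\ot z)=\Omega(x,y)\ot z$ in the second. By \eqref{eq:rules}, the
values of the two sides are therefore
\[
\begin{array}{c|l|l}
 & \quad J_L & \quad J_R\,\fP(\alpha)\\ \hline
\rule{0pt}{3ex}\mathbf{011}
 & e^{(t_{12}+t_{13})/2}\bigl(x\ot\Omega(y,z)\bigr)
 & e^{t_{12}}\bigl(x\ot\Omega(y,z)\bigr)\\[2pt]
\mathbf{110} & e^{t_{23}}\bigl(\Omega(x,y)\ot z\bigr)
 & e^{(t_{13}+t_{23})/2}\bigl(\Omega(x,y)\ot z\bigr)
\end{array}
\]
In each row the two exponents commute, since they contain the same Gra{\ss}mann
variable. They differ by $\frac12\psi_1\wedge(\psi_2-\psi_3)$ in the first row
and by $\frac12\psi_3\wedge(\psi_2-\psi_1)$ in the second. By \eqref{eq:Omega},
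this difference annihilates the vector on which the exponentials act.

\smallskip
\textit{Sector $\mathbf{101}$.}
Put $\theta=\psi_2$ and $w=\psi_1+\psi_3$. For $h\in\G$, let $h(w)$ be the
result of substituting $w^\pm$ for $a^\pm$. The map $I=J_{X*Y,Z}$, regarded as
a map to $\fP(X)\ot Y\ot\fP(Z)$, is
\[
I(h\ot x\ot y\ot z)=h(w)\bigl((-1)^{|x|+|y|}\,\cc x\ot y\ot\bb z
 +\rmi\,\bb x\ot y\ot\cc z\bigr)\ .
\]
The map $(\id\ot\iota)J_{X,Y*Z}$ is given by the same formula with the factor
$(-1)^{|y|}$ moved to the second summand, so it equals $\K_2I$. Moreover,
\[
I\,a_\G^\pm=w^\pm I\ ,\qquad I\,a_Y^\pm=\chi_2^\pm I=\rmi\,\theta^\pm I\ .
\]
The second identity is immediate for $h=1$. It extends to all $h$ because $a_Y$
anticommutes with $a_\G$, and $\chi_2$ with $w$. We now use \eqref{eq:rules},
Lemma~\bref{lem:Phi} and $\K_2\theta^\pm\K_2=-\theta^\pm$ to obtain
\[
\Phi\,J_L=e^{\theta\wedge(\psi_1-\psi_3)+\rmi C(\theta,w)}\,
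 e^{\theta\wedge\psi_3}\,I\ ,\qquad
J_R\,\fP(\alpha)=e^{\theta\wedge\psi_1}\,e^{\rmi C(\theta,w)}\,I\ .
\]
Since $(\psi_1|w)=1$ and $(\psi_3|w)=-1$, the Weyl relation shows that both
sides equal
$\exp\bigl(\theta\wedge\psi_1+\rmi C(\theta,w)+\frac{\rmi}{2}C(\theta,\theta)\bigr)I$.

\smallskip
\textit{Sector $\mathbf{111}$.}
Let $u$, $v$, $N$ be as in Lemma~\bref{lem:Phi}. The element $(\one-2\nn)\K$
acts on $\B\ot y$ as the scalar $-\rmi(-1)^{|y|}$. Thus $\Phi$ acts as
$-\beta^2(-1)^{|y|}\,\rmi^N$ and is $\Q$-linear. It is therefore enough to
compare the two sides on the generators $g=\bb\ot x\ot h\ot y\ot z$.

Put $o=\bb x\ot\bb y\ot\bb z$. On vectors whose first factor is $\bb x$, the
element $\K_1$ acts as $\rmi(-1)^{|x|}$. We have
$\one\ot\Delta(\ff^\pm)=\K_1v^\pm$ and
$\one\ot(\psi_1^+-\psi_2^+)=\K_1(\psi_2^+-\psi_3^+)$. With
$\varepsilon=(-1)^{|x|(|h|+1)}$, equations \eqref{eq:Omega} and
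\eqref{eq:rules} then give
\begin{align*}
J_L\,g&=\rmi\,\varepsilon\,(-1)^{|y|}\;h(\rmi v)\;
 e^{v\wedge\psi_1}\,(\psi_2^+-\psi_3^+)\,o\ ,\\
J_R\,\fP(\alpha)\,g&=\varepsilon\;\phi(h)(u)\;
 e^{u\wedge\psi_3}\,(\psi_1^+-\psi_2^+)\,o\ .
\end{align*}
Here we also used that $v\wedge\psi_1$ commutes with $v^\pm$, and
$u\wedge\psi_3$ with $u^\pm$. By \eqref{eq:CAR}, the two exponents act as
\begin{align*}
v\wedge\psi_1&:\quad(\psi_2^+-\psi_3^+)o\ \mapsto\ 2\psi_1^+o\ \mapsto\ 2v^+o\
 \mapsto\ 0\ ,\\
u\wedge\psi_3&:\quad(\psi_1^+-\psi_2^+)o\ \mapsto\ -2\psi_3^+o\ \mapsto\ -2u^+o\
 \mapsto\ 0\ .
\end{align*}
So the exponentials produce $2u^+o$ and $-2v^+o$, respectively, and the claim
becomes
\[
\rmi\beta^2\;\rmi^N\,h(\rmi v)\,u^+o=\phi(h)(u)\,v^+o\ .
\]
By \eqref{eq:uv} we have $v^-u^+o=u^-v^+o=-o$, and hence $No=2o$. Each of $u^+$
and $v^+$ lowers $N$ by one. The claim can now be read off from the table
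\[
\begin{array}{c|cccc}
h & 1 & a^+ & a^- & a^+a^-\\ \hline
\rule{0pt}{2.6ex}h(\rmi v)\,u^+o & u^+o & -\rmi\,u^+v^+o & -\rmi\,o & v^+o\\[2pt]
\text{value of }\rmi^N & \rmi & 1 & -1 & \rmi\\[2pt]
\phi(h)(u)\,v^+o & -\beta^2u^+o & \beta^2u^+v^+o & -\beta^2o & -\beta^2v^+o
\end{array}
\]
This covers all eight sectors.
\end{proof}

\subsection{Transporting the braiding}
In $\Q\ot\Q$ we have $\ff^a\K\ot\ff^b=\rmi^{s_1}\chi_1^a\chi_2^b$. Put
$t=\chi_1\wedge\chi_2$. Then
\begin{equation}\label{eq:tsq}
t^2=2\nn_1\nn_2-s_2\nn_1-s_1\nn_2\ .
\end{equation}
If $s_j=0$, then $t^3=0$ and $t\,\nn_j=\nn_jt=0$. The map $\tau$ interchanges
$\chi_1$ and $\chi_2$, so it reverses the sign of $t$.

\begin{Prop}\label{prop:braid}
For all $X,Y\in\SF$ we have $\sigma\,J_{X,Y}=J_{Y,X}\,\fP(c_{X,Y})$.
\end{Prop}

\begin{proof}
\textit{Sectors $\mathbf{00}$, $\mathbf{01}$, $\mathbf{10}$.}
The exponentials in \eqref{eq:J} are $e^{t/2}$, $e^{t}$ and $e^{\rmi t}$,
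respectively. We insert \eqref{eq:sigma}, move $\tau$ to the left on the
right-hand side, and cancel $\tau$ and $\iota$. The three claims become
\begin{gather*}
r^{00}e^{t/2}=e^{-t/2}e^{-C(\chi_1,\chi_2)}\ ,\qquad
r^{01}e^{t}=e^{-\rmi t}(\one+\nn_1)\ ,\\
r^{10}e^{\rmi t}=e^{-t}(\one+\nn_2)\,\omega_2\ .
\end{gather*}
The first holds because $t+C(\chi_1,\chi_2)=2\chi_1^-\chi_2^+$. For the other
two, note that $\omega_2$ anticommutes with $t$. By \eqref{eq:tsq},
\begin{align*}
e^{-(1+\rmi)t}(\one+\nn_1)
 &=\one-(1+\rmi)t+(1-\rmi)\nn_1+2\rmi\,\nn_1\nn_2\ ,\\
e^{(\rmi-1)t}(\one+\nn_2)\,\omega_2
 &=\bigl(\one+(\rmi-1)t+(1+\rmi)\nn_2-2\rmi\,\nn_1\nn_2\bigr)\omega_2\ ,
\end{align*}
and these are $r^{01}$ and $r^{10}$ as given in \eqref{eq:R}.

\smallskip
\textit{Sector $\mathbf{11}$.}
Here
\[
\sigma=\beta\,\tau\bigl(\one+2\chi_1^-\chi_2^++(\rmi-1)\nn_2-(1+\rmi)\nn_1
 +2\nn_1\nn_2\bigr)\omega_1\ .
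\]
Let $o=\bb x\ot\bb y$ and $o'=\bb y\ot\bb x$. Up to the common factor
$\beta(-1)^{|x||y|+|x|}$, the map $\sigma$ acts as
\[
o\mapsto o'\ ,\quad
\chi_1^+o\mapsto(2\chi_1^+-\rmi\chi_2^+)o'\ ,\quad
\chi_2^+o\mapsto-\rmi\chi_1^+o'\ ,\quad
\chi_1^+\chi_2^+o\mapsto\chi_1^+\chi_2^+o'\ .
\]
It therefore takes each of the last three vectors in \eqref{eq:four} to the
same expression in $o'$. It takes the first to $(3\chi_1^+-\rmi\chi_2^+)o'$,
which is the sum of the first and the last expression. Restoring the factors,
we obtain
\[
\sigma\bigl(h.\Omega(x,y)\bigr)
 =\beta\,(-1)^{|x||y|+|y|}\,(1+a^+a^-)h.\Omega(y,x)\ ,
\]
which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\bref{prop:P} and Lemma~\bref{lem:J}, the associator and the
braiding of $\SF$ can be transported along $(\fP,J)$. This yields a braided
monoidal structure on $\rep\Q$, with the tensor product given by $\Delta$ and
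the unit isomorphisms of vector spaces, for which $(\fP,J)$ is a $\oC$-linear
braided monoidal equivalence.

By Propositions~\bref{prop:assoc} and~\bref{prop:braid}, the transported
associator and braiding are given by $\Phi$ and $R$ on all modules of the form
$\fP(X)$. By naturality the same holds on all modules. In particular, $\Phi$
and $\sigma$ are invertible module maps which satisfy the triangle, pentagon
and hexagon identities. On the regular module, these statements are the axioms
of a quasi-triangular quasi-bialgebra for $(\Q,\Phi,R)$. \qed

\appendix

\section{The PBW form of $\Phi$ and $R$}\label{app:PBW}

Here we check that \eqref{eq:Phi} and \eqref{eq:R} agree with the expressions
in $\E,\F,\K$ given in \cite[Sec.\,1]{GR}. In sector $s$ we have
\begin{gather*}
\E=\ff^-\K\ ,\qquad \F=\rmi\ff^+\ ,\qquad \E\K=(-1)^s\ff^-\ ,\\
\E\F=-\rmi\,\nn\K\ ,\qquad \E\F\K=-\rmi(-1)^s\nn\ .
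\end{gather*}
For $R$ this substitution matches the two forms term by term. The same is true
for $\Phi^{010}$ and $\Phi^{101}$ once the two brackets in \eqref{eq:Phi} are
multiplied out.

For $\Phi^{111}$, the substitution turns the eighteen terms in \cite{GR} into
$-\rmi\beta^2\,\Psi\,\K_2$, where
\begin{align*}
\Psi={}&\one-2\rmi\,\nn_2+2\rmi(\nn_1\nn_2+\nn_1\nn_3+\nn_2\nn_3)
 -4\rmi\,\nn_1\nn_2\nn_3\\
&+(1-\rmi+2\rmi\,\nn_1)(\psi_2^+\psi_3^-+\psi_2^-\psi_3^+)
 +(\rmi-1+2\nn_2)(\psi_1^+\psi_3^--\psi_1^-\psi_3^+)\\
&+(\rmi-1-2\rmi\,\nn_3)(\psi_1^+\psi_2^-+\psi_1^-\psi_2^+)\ .
\end{align*}
By Lemma~\bref{lem:Phi} we have to show that $\Psi=\rmi^N(\one-2\nn_2)$. By
Proposition~\bref{prop:P} it is enough to do so on the eight vectors $o$,
$\psi_j^+o$, $\psi_j^-\bar o$ and $\bar o$, where $o=\bb x\ot\bb y\ot\bb z$ and
$\bar o=\cc x\ot\cc y\ot\cc z$.

Both operators fix $o$ and $\bar o$. On the vectors $\psi_j^+o$, and on the
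vectors $\psi_j^-\bar o$, the operator $\Psi$ has the matrix
\[
\begin{pmatrix}
1 & 1\pm\rmi & 1\pm\rmi\\
1\pm\rmi & 1\pm2\rmi & 1\pm\rmi\\
1\pm\rmi & 1\pm\rmi & 1
\end{pmatrix},
\]
with the upper and the lower signs, respectively. To evaluate
$\rmi^N(\one-2\nn_2)$, put $\psi=\psi_1+\psi_2+\psi_3$, so that
$\psi_1=\psi-v$, $\psi_2=u+v-\psi$ and $\psi_3=\psi-u$. The operator $\rmi^N$
has eigenvalues $-1,\rmi,\rmi$ on $\psi^+o,\,u^+o,\,v^+o$ and eigenvalues
$1,\rmi,\rmi$ on $\psi^-\bar o,\,u^-\bar o,\,v^-\bar o$. The operator
$\one-2\nn_2$ has eigenvalues $-1,1,-1$ on the $\psi_j^+o$ and $1,-1,1$ on the
$\psi_j^-\bar o$. This gives the same two matrices.

\end{document}
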